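\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Li}{Li}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{The asymptotic size of graphs without repeated cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1975, Erd\H{o}s asked for the maximum number $f(n)$ of edges in an $n$-vertex graph in which no two cycles have the same length. We prove that $f(n)=n+(c+o(1))\sqrt n$ for a constant $c$ with $\sqrt{22}/3<c<1.72$. This settles two conjectures of Lai and improves both the known lower bound and the upper bound $1.98$ of Boros, Caro, F\"uredi, and Yuster (2001). The upper bound is obtained by studying a random even subgraph, and the existence of $c$ by a reduction to a fractional packing problem.
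\end{abstract}

\section{Introduction}
A basic theme of extremal graph theory is how the number of edges of a graph constrains the lengths of its cycles. Call a graph \emph{cycle-distinct} if no two of its cycles have the same length, and let $f(n)$ be the maximum number of edges in a cycle-distinct graph on $n$ vertices. This paper concerns the following problem, raised by Erd\H{o}s in 1975.

\begin{problem}[Erd\H{o}s]\label{prob:erdos}
Determine $f(n)$.
\end{problem}

\noindent It appears as Problem~11 in the list of unsolved problems of Bondy and Murty~\cite[p.~247]{BM}; see also the survey~\cite{LL}. The difference $f(n)-n$ has order $\sqrt n$, so attention has centered on
\[
 c_-:=\liminf_{n\to\infty}\frac{f(n)-n}{\sqrt n}
 \qquad\text{and}\qquad
 c_+:=\limsup_{n\to\infty}\frac{f(n)-n}{\sqrt n}.
\]

In 1988, Shi~\cite{Shi} proved a lower bound on $f(n)$ which gives $c_-\geq\sqrt2$. This is the constant obtained by gluing cycles of lengths $3,4,5,\ldots$ at one vertex. Lai improved it by a series of explicit constructions, reaching $\sqrt{2+2/5}$ in~\cite{Lai03}, a slightly larger value in~\cite{Lai17}, and $\sqrt{2+40/99}\approx1.5505$ in~\cite{Lai20}. In the other direction, Boros, Caro, F\"uredi, and Yuster~\cite{BCFY} proved in 2001 that $c_+\leq1.98$, by bounding the cover number of hypergraphs whose edges have distinct sizes. To our knowledge, these are the best published bounds, and it was not known whether $c_-=c_+$.

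For $2$-connected graphs the picture is complete to first order. Following work of Chen, Lehel, Jacobson, and Shreve~\cite{CLJS}, a construction from Sidon sequences with $n+(1-o(1))\sqrt n$ edges was given in~\cite{BCFY}, and Ma and Yang~\cite{MY} proved the matching upper bound. For general graphs, Lai proposed the following two bounds; see~\cite{LL} for the first and~\cite{Lai17,Lai20} for the second.

\begin{conjecture}[Lai's conjectures]\label{conj:lai}
{\rm(a)} $c_-\leq\sqrt3$.\qquad {\rm(b)} $c_->\sqrt{2+4/9}$.
\end{conjecture}

Our main result proves both parts, and shows that $f(n)-n$ satisfies an asymptotic formula.

\begin{thm}\label{thm:main}
The limit $c=\lim_{n\to\infty}(f(n)-n)/\sqrt n$ exists, and
\[
 1.5634\ldots=\sqrt{2+4/9}<c<1.72.
\]
\end{thm}

We do not determine the exact value of $c$. The upper bound follows from a statement about arbitrary graphs (Theorem~\ref{thm:count}), which says that a large cycle space forces many short cycles. Its proof replaces the covering argument of~\cite{BCFY} by an estimate for the weight enumerator of the cycle space, using a recursion of Weitz~\cite{Weitz} applied to the Ising model. The lower bound and the existence of the limit both come from a rounding result (Theorem~\ref{thm:round}), which rests on a hypergraph matching theorem of Kahn~\cite{Kahn}.

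Section~\ref{sec:prelim} fixes notation and states the tools we quote, and Section~\ref{sec:sketch} outlines the argument. In Section~\ref{sec:product}, we bound the probability that a random even set contains a given edge. In Section~\ref{sec:upper}, we deduce the upper bound. In Section~\ref{sec:templates}, we introduce templates and prove the rounding result. In Section~\ref{sec:construction}, we construct the template used for the lower bound. Section~\ref{sec:complete} assembles the proof of Theorem~\ref{thm:main}, and the last section contains two variants and some questions.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and logarithms are natural. We write $|P|$ and $|C|$ for the number of edges of a path $P$ and a cycle $C$. If $X$ is a function on $E(G)$ and $H\subseteq G$, then $X(H):=\sum_{e\in E(H)}X(e)$.

For $F\subseteq E(G)$, let $\partial F$ be the set of vertices incident with an odd number of edges of $F$. The set $F$ is \emph{even} if $\partial F=\emptyset$. The even sets form a vector space over $\mathbb F_2$. Its dimension is the \emph{cycle rank} $s(G)$, which equals $|E(G)|-|V(G)|$ plus the number of components of $G$. For $v>0$, put
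\[
 Z(v):=\sum_{F\text{ even}}e^{-2v|F|},
\]
and let $\Prob_v$ be the distribution giving each even set $F$ probability $e^{-2v|F|}/Z(v)$. Since $Z(v)\to1$ as $v\to\infty$, differentiating $\log Z$ gives
\begin{equation}\label{eq:area}
 \log Z(v_0)=\int_{v_0}^\infty\sum_{e\in E(G)}2\,\Prob_v(e\in F)\,dv
 \qquad(v_0>0).
\end{equation}

The \emph{Ising model} on a graph $H$, with coupling $J>0$ and field $h:V(H)\to\mathbb R$, is the distribution on $\sigma\in\{-1,1\}^{V(H)}$ proportional to the weight
\[
 \exp\Bigl(J\sum_{uw\in E(H)}\sigma_u\sigma_w+\sum_{u\in V(H)}h(u)\sigma_u\Bigr).
\]
Let $x=\tanh J$, so that $e^{J\sigma_u\sigma_w}=(1+x\sigma_u\sigma_w)\cosh J$. Expanding the product over all edges gives the classical high-temperature expansion: if $h=0$ and $a\neq b$, then
\begin{equation}\label{eq:expansion}
 \E[\sigma_a\sigma_b]=\sum_{\partial F=\{a,b\}}x^{|F|}\Big/\sum_{\partial F=\emptyset}x^{|F|}.
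\end{equation}

We also need Kahn's fractional form~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[Kahn]\label{thm:kahn}
For every integer $k\geq2$ and every $\varepsilon>0$, there is $\eta>0$ with the following property. Let the edges of a $k$-uniform hypergraph have nonnegative weights with sum $W$. Suppose that the edges containing any one vertex have total weight at most $1$, and the edges containing any two distinct vertices have total weight at most $\eta$. Then there are at least $(1-\varepsilon)W$ pairwise disjoint edges.
\end{thm}

\section{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}
Let $G$ be a cycle-distinct graph with $m$ edges and cycle rank $s$. For the upper bound, we must bound $s/\sqrt m$. We begin with a short argument that already improves on $1.98$.

A uniformly random even set has expected size at most $m/2$, so Jensen's inequality gives $Z(v)\geq2^se^{-vm}$. Every even set is an edge-disjoint union of cycles, so $Z(v)\leq\prod_C(1+e^{-2v|C|})$. As the cycle lengths are distinct,
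\begin{equation}\label{eq:warmup}
 s\log2-vm\leq\sum_{\ell\geq1}\log(1+e^{-2v\ell})
 \leq\int_0^\infty\log(1+e^{-2v\ell})\,d\ell=\frac{\pi^2}{24v}.
\end{equation}
The best choice of $v$ gives $s\leq\pi\sqrt{m/6}/\log2\leq1.851\sqrt m$. To get below $\sqrt3$, we recover two losses in this computation.
\begin{itemize}
\item[(a)] The product over cycles treats them as if they were edge-disjoint, although a typical edge lies in many of them. Theorem~\ref{thm:product} accounts for the interaction between cycles through a common edge.
\item[(b)] Jensen's inequality ignores the fluctuation of $|F|$. This fluctuation is large, because the edges fall into at most $3s$ classes and every even set is a union of classes.
\end{itemize}

For the lower bound, we allow edges to have random real lengths, and ask only that the expected number of cycle lengths in any interval be at most the length of that interval. Theorem~\ref{thm:kahn} turns such a fractional object into a cycle-distinct graph at negligible cost. One fractional object can be made from any large extremal graph, and this gives $c_-=c_+$. Another, made from cycles, theta graphs, and fans, gives the constant $\sqrt{22}/3$. Trading a few fans for subdivisions of three small cubic graphs makes the inequality strict.

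\section{The cycles through an edge -- a product bound}\label{sec:product}
The aim of this section is the following inequality. It is an equality when $G$ is a cycle.

\begin{thm}\label{thm:product}
For every graph $G$, every $e\in E(G)$, and every $v>0$,
\[
 2\,\Prob_v(e\in F)\leq1-\prod_{C\ni e}\tanh(v|C|),
\]
where the product is over the cycles of $G$ containing $e$.
\end{thm}

Fisher~\cite{Fisher} bounded the correlation~\eqref{eq:expansion} by the sum of $x^{|P|}$ over all $(a,b)$-paths $P$. We need a version of this bound for log-odds. Its proof is the telescoping argument behind Weitz's self-avoiding walk tree~\cite{Weitz}; closely related estimates are used in the study of correlation decay, for example in~\cite{MS}.

Fix $J>0$, let $x=\tanh J$, and define $g(y):=\artanh(x\tanh y)$. The function $g$ is odd, and its derivative
\[
 g'(y)=\frac{x}{1+(1-x^2)\sinh^2y}
\]
is positive and decreases with $|y|$. Thus, among intervals of a given length, the integral of $g'$ is largest on the one centered at $0$. That is,
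\begin{equation}\label{eq:g1}
 |g(y)-g(y')|\leq2g\bigl(|y-y'|/2\bigr).
\end{equation}
Also, $g$ is concave on $[0,\infty)$ with $g(0)=0$, and so it is subadditive there. Hence, for any finite family of nontrivial paths $P$,
\begin{equation}\label{eq:g2}
 g\Bigl(\sum_P\artanh x^{|P|}\Bigr)\leq\sum_P\artanh x^{|P|+1}.
\end{equation}

\begin{lemma}\label{lem:paths}
Consider the Ising model on a graph $H$ with coupling $J$ and an arbitrary field $h$. Let $a\neq b$ be vertices, and put $\lambda^{\tau}:=\artanh\E[\sigma_a\mid\sigma_b=\tau]$ for $\tau=\pm1$. Then
\[
 |\lambda^{+1}-\lambda^{-1}|\leq2\sum_P\artanh x^{|P|},
\]
where the sum is over all $(a,b)$-paths in $H$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. Let $a_1,\ldots,a_d$ be the neighbors of $a$. For a configuration $\sigma$ on $H-a$, let $w(\sigma)$ be its weight in the Ising model on $H-a$ with field $h$. For $0\leq i\leq d$, set
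\[
 W_i^\tau:=\sum_{\sigma:\,\sigma_b=\tau}w(\sigma)
 \exp\Bigl(J\sum_{j\leq i}\sigma_{a_j}-J\sum_{j>i}\sigma_{a_j}\Bigr).
\]
Then
\[
 e^{2\lambda^\tau}
 =\frac{\Prob(\sigma_a=1\mid\sigma_b=\tau)}{\Prob(\sigma_a=-1\mid\sigma_b=\tau)}
 =e^{2h(a)}\frac{W_d^\tau}{W_0^\tau}.
\]
For $1\leq i\leq d$, consider the Ising model on $H-a$ whose field is obtained from $h$ by adding $J$ at $a_1,\ldots,a_{i-1}$ and subtracting $J$ at $a_{i+1},\ldots,a_d$. Let $\mu_i^\tau$ be the expectation of $\sigma_{a_i}$ in this model, given $\sigma_b=\tau$. Since $e^{\pm J\sigma_{a_i}}=(1\pm x\sigma_{a_i})\cosh J$, we have $W_i^\tau/W_{i-1}^\tau=(1+x\mu_i^\tau)/(1-x\mu_i^\tau)$. Multiplying over $i$ gives
\[
 \lambda^\tau=h(a)+\sum_{i=1}^d\artanh(x\mu_i^\tau).
\]

We compare the $i$th terms for $\tau=1$ and $\tau=-1$. If $a_i=b$, then $\mu_i^\tau=\tau$ and they differ by $2\artanh x$. This is the only case that arises when $|V(H)|=2$. If $a_i\neq b$, the $i$th term is $g(\artanh\mu_i^\tau)$. By~\eqref{eq:g1}, the induction hypothesis, and~\eqref{eq:g2}, the two values differ by at most $2\sum_Q\artanh x^{|Q|+1}$, where $Q$ ranges over the $(a_i,b)$-paths in $H-a$. In both cases, the bound is the contribution of the $(a,b)$-paths beginning with the edge $aa_i$. Summing over $i$ proves the lemma.
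\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:product}}]
Let $e=ab$, and choose $J$ so that $x=e^{-2v}$. Consider the Ising model on $G-e$ with zero field. By symmetry, $\E[\sigma_a\mid\sigma_b=\tau]=\tau\,\E[\sigma_a\sigma_b]$. Lemma~\ref{lem:paths} therefore gives
\[
 \artanh\E[\sigma_a\sigma_b]\leq\sum_P\artanh x^{|P|},
\]
with $P$ ranging over the $(a,b)$-paths in $G-e$.

Let $y:=\Prob_v(e\in F)/\Prob_v(e\notin F)$. By~\eqref{eq:expansion}, $y=x\,\E[\sigma_a\sigma_b]$. Applying $g$ to the last inequality and using~\eqref{eq:g2}, we obtain $\artanh y\leq\sum_{C\ni e}\artanh x^{|C|}$. Hence
\[
 1-2\,\Prob_v(e\in F)=\frac{1-y}{1+y}=\exp(-2\artanh y)
 \geq\prod_{C\ni e}\frac{1-x^{|C|}}{1+x^{|C|}}
 =\prod_{C\ni e}\tanh(v|C|).\qedhere
\]
\end{proof}

\section{The upper bound: counting short cycles}\label{sec:upper}
A cycle-distinct graph has at most $L$ cycles of length at most $L$. This is the only property that the upper bound uses.

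\begin{thm}\label{thm:count}
Let $G$ be a graph with $m$ edges, and let $\rho>0$. Suppose that for every real $L>0$, the graph $G$ has at most $\rho L$ cycles of length at most $L$. Then $s(G)\leq1.719\sqrt{\rho m}$.
\end{thm}

Deleting bridges and isolated vertices changes neither the cycles nor the cycle rank. Throughout this section, we therefore assume that $G$ satisfies the hypothesis of Theorem~\ref{thm:count}, has minimum degree at least two, and has cycle rank $s\geq1$. We estimate $Z$ from both sides.

\begin{lemma}\label{lem:Zlower}
For every $v>0$,
\[
 \log Z(v)\geq s\log2-vm+3s\log\cosh\frac{vm}{3s}.
\]
\end{lemma}

\begin{proof}
We first partition $E(G)$ into at most $3s$ classes so that every even set is a union of classes. A component which is a cycle forms one class. Any other component is a subdivision of a multigraph of minimum degree at least three, and each subdivided edge forms one class. If this multigraph has $m'$ edges, then it has at most $2m'/3$ vertices, so its cycle rank exceeds $m'/3$. This gives the partition. By adding empty classes, we may assume that there are exactly $3s$ classes, of sizes $m_1,\ldots,m_{3s}$.

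For an even set $F$, let $\chi_i(F)=-1$ if $F$ meets the $i$th class, and $\chi_i(F)=1$ otherwise. Then $2|F|=m-\sum_im_i\chi_i(F)$, and so
\[
 Z(v)=e^{-vm}\sum_{F\text{ even}}\ \prod_{i=1}^{3s}
 \bigl(\cosh(vm_i)+\chi_i(F)\sinh(vm_i)\bigr).
\]
Any product of the $\chi_i$ is a character of the group of even sets, so its sum over $F$ is $0$ or $2^s$. After expanding the product, every term is thus nonnegative, and $Z(v)\geq2^se^{-vm}\prod_i\cosh(vm_i)$. The lemma follows from the convexity of $\log\cosh$.
\end{proof}

Define the constants
\[
 A:=\sum_{j\geq0}\frac{(4/5)^j}{(j+1)^2}=\frac54\Li_2(4/5)
 \qquad\text{and}\qquad
 B:=\frac{\pi^2}{24}-\frac{\log2}{5},
\]
where $\Li_2(z)=\sum_{j\geq1}z^j/j^2$.

\begin{lemma}\label{lem:Zupper}
For every $v_0>0$, we have $\log Z(v_0)\leq(A-1)mv_0+B\rho/v_0$.
\end{lemma}

\begin{proof}
For $t,\theta\in(0,1]$, let $K(t,\theta):=\min\{\log(1/t),\log(1/\theta)\}$. Then
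\begin{equation}\label{eq:subadd}
 K(tt',\theta)\leq K(t,\theta)+K(t',\theta),
\end{equation}
and splitting the range of integration at $\theta=t$ gives
\begin{equation}\label{eq:moments}
 \int_0^1K(t,\theta)\,d\theta=1-t,
 \qquad
 \int_0^1\theta K(t,\theta)\,d\theta=\frac{1-t^2}{4}.
\end{equation}
Let $T_e(v):=\prod_{C\ni e}\tanh(v|C|)$. By~\eqref{eq:area}, Theorem~\ref{thm:product}, and the first identity in~\eqref{eq:moments},
\begin{equation}\label{eq:double}
 \log Z(v_0)\leq\int_0^1\int_{v_0}^\infty\sum_{e\in E(G)}K(T_e(v),\theta)\,dv\,d\theta.
\end{equation}
All integrands are nonnegative, so the order of integration is immaterial. We split the inner integral at $v_\theta:=v_0/(1-4\theta/5)$.

For $v\leq v_\theta$, we use $K(T_e(v),\theta)\leq\log(1/\theta)$. Since $\int_0^1\theta^j\log(1/\theta)\,d\theta=(j+1)^{-2}$, this range contributes to~\eqref{eq:double} at most
\[
 m\int_0^1(v_\theta-v_0)\log(1/\theta)\,d\theta=(A-1)mv_0.
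\]

For $v\geq v_\theta$, we use~\eqref{eq:subadd}. Each cycle $C$ is counted for $|C|$ edges. Substituting $u=v|C|$, we get
\begin{align*}
 \int_{v_\theta}^\infty\sum_eK(T_e(v),\theta)\,dv
 &\leq\sum_C\int_{v_\theta|C|}^\infty K(\tanh u,\theta)\,du\\
 &=\int_0^\infty\bigl|\{C:|C|\leq u/v_\theta\}\bigr|\,K(\tanh u,\theta)\,du\\
 &\leq\frac{\rho}{v_0}\Bigl(1-\frac{4\theta}5\Bigr)\int_0^\infty uK(\tanh u,\theta)\,du.
\end{align*}
By~\eqref{eq:moments}, this range contributes to~\eqref{eq:double} at most
\[
 \frac{\rho}{v_0}\int_0^\infty u\Bigl(1-\tanh u-\frac{1-\tanh^2u}{5}\Bigr)du.
\]
This equals $B\rho/v_0$, because $\int_0^\infty u(1-\tanh u)\,du=\pi^2/24$ and $\int_0^\infty u(1-\tanh^2u)\,du=\log2$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:count}}]
Let $\gamma:=s/\sqrt{\rho m}$, $\alpha:=0.47$, and $v_0:=\alpha\sqrt{\rho/m}$. Combining Lemmas~\ref{lem:Zlower} and~\ref{lem:Zupper} and dividing by $\sqrt{\rho m}$ gives
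\begin{equation}\label{eq:final}
 \gamma\log2+3\gamma\log\cosh\frac{\alpha}{3\gamma}\leq A\alpha+\frac B\alpha.
\end{equation}
By Euler's reflection formula and the first four terms of the series for $\Li_2(1/5)$,
\[
 \Li_2(4/5)=\frac{\pi^2}6-\log5\cdot\log\frac54-\Li_2(1/5)
 <1.64494-0.35913-0.21098=1.07483.
\]
Hence $A<1.3436$. Also $B<0.2727$, so the right-hand side of~\eqref{eq:final} is less than $1.2118$.

Suppose that $\gamma\geq1.719$. Then $y:=\alpha/(3\gamma)<0.1$, and $\log\cosh y\geq y^2/2-y^4/12\geq0.49y^2$. The left-hand side of~\eqref{eq:final} is therefore at least $0.693\gamma+0.036/\gamma$. This function increases for $\gamma\geq1$ and exceeds $1.2122$ at $\gamma=1.719$, a contradiction.
\end{proof}

\section{From fractional packings to graphs -- templates}\label{sec:templates}
We now describe the fractional objects used for lower bounds.

\begin{definition}[Template]\label{def:template}
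A \textbf{template} is a finite list of triples $(H_i,X_i,\alpha_i)$. Here $H_i$ is a graph containing a cycle, $X_i:E(H_i)\to[0,\infty)$ is a bounded random function, and $\alpha_i>0$ is the \textbf{mass} of the triple. We require that, for some finite set of real \textbf{breakpoints},
\begin{itemize}
\item[(1)] for every cycle $C\subseteq H_i$, the random variable $X_i(C)$ has a density $f_{i,C}$ which is Lipschitz on each of the open intervals into which the breakpoints divide $\mathbb R$;
\item[(2)] the \textbf{load} $\sum_i\alpha_i\sum_{C\subseteq H_i}f_{i,C}(u)$ is at most $1$ whenever $u$ is not a breakpoint.
\end{itemize}
The \textbf{rank} of the template is $S:=\sum_i\alpha_is(H_i)$, and its \textbf{length} is $\Lambda:=\sum_i\alpha_i\E X_i(H_i)$.
\end{definition}

\begin{thm}\label{thm:round}
If there is a template of rank $S$ and length $\Lambda$, then $c_-\geq S/\sqrt\Lambda$.
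\end{thm}

\begin{proof}
Fix $0<\varepsilon<1/5$. We merge the template into one graph, round its edge lengths to integers, and then select many outcomes with disjoint sets of cycle lengths.

\medskip
\noindent\textbf{Step 1.} Let $N$ be a large integer. Let $H$ be the disjoint union of $\lfloor N\alpha_i\rfloor$ copies of $H_i$ for each $i$, and define $X$ on $E(H)$ by using an independent copy of $NX_i$ on each copy of $H_i$. Write $f_C$ for the density of $X(C)$. Then $\sum_{C\subseteq H}f_C\leq1$ away from the breakpoints, which are now multiplied by $N$. By the weak law of large numbers, we can fix $N$ so that $H$ has $k\geq2$ cycles and
\begin{equation}\label{eq:step1}
 s(H)\geq(1-\varepsilon)NS,
 \qquad
 \Prob\bigl(X(H)>(1+\varepsilon)N^2\Lambda\bigr)\leq\varepsilon.
\end{equation}
Let $M:=|E(H)|$.

\medskip
\noindent\textbf{Step 2.} Let $t$ be a large integer and $h:=\lfloor\sqrt t\rfloor$. Asymptotic notation below refers to $t\to\infty$, with $H$ and $X$ fixed. Define
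\[
 Y(e):=\lfloor tX(e)\rfloor+U_e\qquad(e\in E(H)),
\]
where the $U_e$ are uniform on $\{1,\ldots,h\}$, independent of one another and of $X$.

Fix a cycle $C$, an edge $e\in E(C)$, and an integer $j$. Let $R$ be the sum of $U_{e'}$ over the edges $e'\neq e$ of $C$, so that $0\leq R\leq(M-1)h$. The event $Y(C)=j$ requires $tX(C)\in[j-R-h,\,j-R+M]$. Given $X$ and $R$, it occurs for at most one value of $U_e$. As $R$ is independent of $X$, it follows that
\begin{equation}\label{eq:point}
 \Prob(Y(C)=j)\leq\frac{h+M}{ht}\,
 \operatorname*{ess\,sup}_{|tu-j|\leq Mh}f_C(u)\leq\frac2t.
\end{equation}
Call $j$ \emph{regular} if no breakpoint $u$ satisfies $|tu-j|\leq Mh$. Only $O(h)$ integers are not regular. By~\eqref{eq:point} and the Lipschitz condition, uniformly over regular $j$,
\begin{equation}\label{eq:degree}
 \sum_C\Prob(Y(C)=j)\leq\frac{h+M}{ht}\Bigl(\sum_Cf_C(j/t)+O(h/t)\Bigr)\leq\frac{1+o(1)}t.
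\end{equation}
If $C\neq C'$ are cycles, then some edge $e$ lies in $C'$ but not in $C$. Conditioning on all variables except $U_e$, we obtain, for all integers $j,j'$,
\begin{equation}\label{eq:codegree}
 \Prob\bigl(Y(C)=Y(C')\bigr)\leq\frac1h,
 \qquad
 \Prob\bigl(Y(C)=j,\ Y(C')=j'\bigr)\leq\frac2{ht}.
\end{equation}

Call a possible value $y$ of $Y$ \emph{good} if the $k$ integers $y(C)$ are distinct and regular, and $y(H)\leq(1+2\varepsilon)tN^2\Lambda$. Note that $Y(H)\leq tX(H)+Mh$. By~\eqref{eq:step1}, \eqref{eq:point}, and~\eqref{eq:codegree}, $Y$ is good with probability at least $1-\varepsilon-O(h/t)-O(1/h)\geq1-2\varepsilon$.

\medskip
\noindent\textbf{Step 3.} Form a $k$-uniform hypergraph whose edges are the sets $\{y(C):C\subseteq H\}$ for good $y$. Each good $y$ contributes weight $(1-\varepsilon)t\,\Prob(Y=y)$ to its edge. The total weight is at least $(1-3\varepsilon)t$. For large $t$, the weight at each vertex is at most $1$ by~\eqref{eq:degree}, and the weight at each pair of vertices is at most $2k^2/h=o(1)$ by~\eqref{eq:codegree}. Theorem~\ref{thm:kahn} gives good values $y_1,\ldots,y_q$, with $q=\lceil(1-4\varepsilon)t\rceil\leq t$, whose sets of cycle lengths are pairwise disjoint.

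For each $y_i$, take a copy of $H$ and replace every edge $e$ by a path of length $y_i(e)\geq1$. Choose one vertex in each component of each of these graphs, and identify all the chosen vertices. This creates no new cycle. The result is a connected cycle-distinct graph with cycle rank $qs(H)\geq(1-5\varepsilon)tNS$. It has at most $(1+2\varepsilon)t^2N^2\Lambda$ edges, and hence at most that many vertices.

Given a large $n$, take $t=\bigl\lfloor\sqrt{n/((1+2\varepsilon)N^2\Lambda)}\bigr\rfloor$, and add pendant vertices until there are exactly $n$ vertices. This shows that $f(n)-n+1\geq(1-5\varepsilon)tNS$. Thus $c_-\geq(1-5\varepsilon)S/\sqrt{(1+2\varepsilon)\Lambda}$, and letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\section{A template from fans and cubic graphs}\label{sec:construction}
Define the \emph{value} of a template to be $3S-\Lambda$. Unlike $S/\sqrt\Lambda$, it is a sum of contributions of the individual triples. Subdivided fans, which supply most of the long cycles below, are also the basis of the explicit constructions of Lai~\cite{Lai03,Lai17,Lai20}.

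\begin{lemma}\label{lem:template}
There is a template of value greater than $11/2$.
\end{lemma}

\begin{proof}
In each triple, the edge lengths depend on one real parameter. We specify a finite measure on this parameter. Its total is the mass of the triple, and its normalization is the distribution of the parameter. Let $\delta:=e^{-20}$ and $\varepsilon:=3\delta^2$. Define $\psi:[0,1]\to[0,1]$ by $\psi(r)=\varepsilon/r$ for $r\in[3\delta^2,9\delta]$, and $\psi(r)=0$ otherwise. Then
\begin{equation}\label{eq:psi}
 \int_0^1\psi(r)\,dr=(20+\log3)\varepsilon<21.1\varepsilon.
\end{equation}

\medskip
\noindent\textbf{Cycles.} Take a triangle with all edges of length $u/3$, with measure $du$ on $[0,2]$. Its load is $1$ on $(0,2)$ and zero elsewhere. Its value is $\int_0^2(3-u)\,du=4$.

\medskip
\noindent\textbf{Theta graphs.} Take $K_{2,3}$ with all edges of length $u/4$, with measure $du/3$ on $[2,3]$. It has cycle rank $2$ and three cycles, each of length $u$. Its load is $1$ on $(2,3)$ and zero elsewhere. Its value is $\frac13\int_2^3(6-3u/2)\,du=3/4$.

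\medskip
\noindent\textbf{Fans.} Let $p$ be a large integer. Take a path with $p$ edges of length $1$, and join a new vertex to all $p+1$ of its vertices by edges of length $1+r/2$. Use the measure $(1-\psi(r))\,dr/p$ on $[0,1]$. This graph has cycle rank $p$. Its cycles have lengths $j+r$ with $3\leq j\leq p+2$, and each such length occurs at most $p$ times. Thus its load is zero below $3$, and is at most $1-\psi(r)$ at $j+r$ for every integer $j\geq3$ and every $r\in(0,1)$. By~\eqref{eq:psi}, its value is
\[
 \int_0^1(1-\psi(r))\Bigl(1-\frac r2-\frac{1+r/2}{p}\Bigr)dr
 \geq\frac34-21.1\varepsilon-\frac2p.
\]

\medskip
\noindent\textbf{Cubic graphs.} We use $K_4$, the Wagner graph (an $8$-cycle with its four long diagonals), and the Petersen graph. The table lists their numbers of cycles of each length, together with a coefficient $\beta$ for each graph.
\[
\begin{array}{l|c|ccccccc}
 &\beta&3&4&5&6&7&8&9\\ \hline
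 K_4&1/4&4&3&0&0&0&0&0\\
 \text{Wagner graph}&1/16&0&4&8&4&8&5&0\\
 \text{Petersen graph}&1/24&0&0&12&10&0&15&20\\ \hline
 \text{sum weighted by }\beta&&1&1&1&2/3&1/2&15/16&5/6
\end{array}
\]
In each graph, give every edge length $1+z$, with measure $\beta\varepsilon\,dz/z$ on $[\delta^2,\delta]$. A cycle with $j$ edges then contributes load $\beta\varepsilon/r$ at $j+r$ for $r\in[j\delta^2,j\delta]\subseteq[3\delta^2,9\delta]$, and nothing elsewhere. By the last row of the table, the three graphs together have load at most $\psi(r)$ at $j+r$.

A connected cubic graph with $m\leq15$ edges has cycle rank $m/3+1$, and $3(m/3+1)-(1+z)m\geq3-15\delta$. The three masses sum to $20\varepsilon\cdot17/48$. Hence these triples have total value at least
\[
 20\varepsilon\cdot\frac{17}{48}(3-15\delta)=21.25(1-5\delta)\varepsilon>21.2\varepsilon.
\]

All the densities above are piecewise Lipschitz, and the combined load is at most $1$ outside a finite set. We have therefore defined a template. Its value is at least $11/2+\varepsilon/10-2/p$, which exceeds $11/2$ when $p>20/\varepsilon$.
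\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:main}}]
Let $G$ be a cycle-distinct graph with $n$ vertices and $m=f(n)$ edges. Theorem~\ref{thm:count} with $\rho=1$ gives $m-n<s(G)\leq1.719\sqrt m$. Hence $f(n)=(1+o(1))n$ and $c_+\leq1.719$.

Next, take the template of Lemma~\ref{lem:template}. By Theorem~\ref{thm:round},
\[
 \frac{11}2<3S-\Lambda\leq3c_-\sqrt\Lambda-\Lambda\leq\frac94c_-^2.
\]
Thus $c_-^2>22/9=2+4/9$.

It remains to prove that $c_-\geq c_+$. Fix $\varepsilon>0$ and an integer $\ell_0\geq\varepsilon^{-2}$. Let $G$ be as above, with $n$ large. Delete one edge from each cycle of length at most $\ell_0$, and call the resulting graph $H$. At most $\ell_0$ edges are deleted, so $s(H)\geq f(n)-n-\ell_0>0$. Give all edges of $H$ the same random length, uniform on $[1,1+\varepsilon]$, and call this function $X$.

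If $C$ has $\ell$ edges, then $X(C)$ has density $1/(\varepsilon\ell)$ on $[\ell,(1+\varepsilon)\ell]$. Since $H$ is cycle-distinct, the sum of these densities at any point $u$ is at most
\[
 \sum_{\substack{u/(1+\varepsilon)\leq\ell\leq u\\ \ell>\ell_0}}\frac1{\varepsilon\ell}
 \leq\frac1\varepsilon\Bigl(\frac1{\ell_0}+\log(1+\varepsilon)\Bigr)\leq1+\varepsilon.
\]
So the single triple $(H,X,1/(1+\varepsilon))$ is a template. Its rank is $s(H)/(1+\varepsilon)$, and its length is at most $f(n)$. Theorem~\ref{thm:round} now gives
\[
 c_-\geq\frac{f(n)-n-\ell_0}{(1+\varepsilon)\sqrt{f(n)}}
\]
for every large $n$. Taking the upper limit over $n$ yields $c_-\geq c_+/(1+\varepsilon)$. As $\varepsilon$ was arbitrary, $c_-=c_+$.
\end{proof}

\section{Concluding remarks}
We have shown that $f(n)-n$ is asymptotic to $c\sqrt n$, where $\sqrt{22}/3<c<1.72$. The last part of the proof also identifies $c$ as the supremum of $S/\sqrt\Lambda$ over all templates. We record two variants of the upper bound and some remaining questions.

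\subsection{Cycle lengths of bounded multiplicity}
Theorem~\ref{thm:count} applies equally when each length may be repeated a limited number of times.

\begin{thm}
An $n$-vertex graph with at most $q\geq1$ cycles of each length has at most $n+1.72\sqrt{qn}+3q$ edges.
\end{thm}

\begin{proof}
Let the graph have $m\geq n$ edges. Theorem~\ref{thm:count} with $\rho=q$ gives $m-n\leq1.72\sqrt{qm}$. Dividing by $\sqrt m$ shows that $\sqrt m\leq\sqrt n+1.72\sqrt q$. Substituting this back proves the bound.
\end{proof}

\subsection{Binary matroids}
The derivation of~\eqref{eq:warmup} uses only that the even sets form a binary vector space and that each of them is a disjoint union of circuits. It therefore shows that a binary matroid on $m$ elements whose circuits have distinct sizes has nullity at most $1.851\sqrt m$. Our proofs of Theorem~\ref{thm:product} and Lemma~\ref{lem:Zlower}, in contrast, use the vertices of the graph.

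\subsection{Some further problems}
The asymptotic form of Problem~\ref{prob:erdos} now amounts to finding the value of $c$. The gain over $\sqrt{22}/3$ in Lemma~\ref{lem:template} is extremely small, and we have not tried to enlarge it. We expect $c$ to be much closer to the lower bound than to the upper bound. Is the supremum over templates attained, or are infinitely many different graphs needed to approach it?

\end{document}
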